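\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{notion}[thrm]{}
\numberwithin{equation}{section}

\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\uK}{\underline{\mathrm{K}}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Cs}{$\mathrm{C}^*$}

\begin{document}
\title[Classification of real rank zero $\mathrm{C}^*$-algebras]
{A short proof of the classification of certain real rank zero
$\mathrm{C}^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of An, Liu and Zhang that ordered total
K-theory classifies the real rank zero inductive limits of Elliott-Thomsen
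algebras in the class $\mathcal{D}$. The proof also shows that these limits
are $AD$ algebras.
\end{abstract}
\maketitle

\section{Introduction}

Inductive limits of finite direct sums of algebras $PM_k(C(X))P$ are known as
$AH$ algebras, and one speaks of $ASH$ algebras when arbitrary subalgebras of
$M_k(C(X))$ are admitted. The basic one-dimensional examples are the $AT$
algebras, built from circles, and the $AD$ algebras, built from circles and
dimension drop intervals. Elliott \cite{Ell} classified the $AT$ algebras of
real rank zero by their ordered scaled $\K_*$-groups. Gong \cite{G} then
showed that this invariant is too coarse for non-simple $AH$ algebras of real
rank zero. It was replaced by the ordered total K-theory
$(\uK(A),\uK^+(A),\Sigma(A))$, which classifies the real rank zero $AD$
algebras (Eilers \cite{Ei}, Dadarlat-Loring \cite{DL1}) and a larger class
containing the real rank zero $AH$ algebras of slow dimension growth
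(Dadarlat-Gong \cite{DG}).

An, Elliott, Li and Liu \cite{AELL} extended the classification to limits of
generalized dimension drop interval algebras, and An, Liu and Zhang \cite{ALZ}
to limits of algebras in the class $\mathcal{D}$ of Definition \ref{classD}.
Some restriction on the building blocks is necessary. Total K-theory is not
complete for nuclear algebras of real rank zero and stable rank one \cite{AL},
nor even for real rank zero limits of general Elliott-Thomsen algebras
\cite{AEGL}.

The purpose of this paper is to give a simpler proof of
\cite[Theorem 8.3]{ALZ}:

\medskip
{\bf Theorem \ref{main}}\,\, Let $A$ and $B$ be inductive limits of sequences
of algebras in $\mathcal{D}$, both of real rank zero. Then $A\cong B$ if and
only if
$$
(\uK(A),\uK^+(A),\Sigma(A))\cong(\uK(B),\uK^+(B),\Sigma(B)).
$$

The algebras need not be unital, and the connecting maps are arbitrary.

The proof in \cite{ALZ} studies the spectra of the connecting maps by means of
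test functions, weak variation and a distribution property. Its existence
theorem rests on the description of $\KK$-groups by diagrams in \cite{AE}. Its
uniqueness theorem has two cases, one using the stable homotopy theorem of
\cite{AELZ} and the other a lifting theorem for two-dimensional NCCW
complexes. None of this is needed here, and no earlier classification theorem
is used.

We work in the limit algebra instead. For $C\in\mathcal{D}$ we write down one
homomorphism $\Omega_N$ from $C$ to a sum of matrix algebras over points,
circles and dimension drop intervals. Every homomorphism from $C$ to an algebra
of real rank zero and stable rank one factors through $\Omega_N$ up to an error
$3/N$ (Corollary \ref{factor}). Existence then follows from the definition of
the order on total K-theory. Uniqueness holds after composing with $\Omega_N$,
up to an error $5/N$ (Lemma \ref{modelunique}). The factorization comes from
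the fact that the image of the generator of $\K_1$ of a block is visible over
every subinterval of the spectrum. By Riesz interpolation, it therefore lives
in one corner that fits under all the subintervals in a given finite family.
This replaces the counting of eigenvalues.

Several ingredients are old. Splitting off a large finite dimensional summand,
and using it to absorb a homomorphism together with an inverse, is the method
of \cite{Ell,EG,D,DG}, and is also used in \cite{ALZ}. Theorem \ref{fragile}
is essentially due to Eilers, Loring and Pedersen \cite{ELP2}, and to Lin
\cite{Lin} for the circle. Lemma \ref{carrier} is a case of the Riesz property
of $\K_*$ considered in \cite{Ell}. We prove both. The general results that we
quote are stated in Section 2 and Theorem \ref{umct}; apart from them we use
only basic $\KK$-theory and Elliott's intertwining argument.

The relation between the algebras above and those of Dadarlat-Gong is left open
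in \cite{ALZ}. The factorization shows that they are exactly the real rank zero
$AD$ algebras (Corollary \ref{AD}). For the class $\mathcal{D}$, this confirms
an expectation stated in the introduction of \cite{AEGL}.

\section{Preliminaries}

\begin{definition}[Class $\mathcal{D}$, \cite{ALZ}]\label{classD}
Given a finite dimensional \Cs-algebra $F$ and unital homomorphisms
$\varphi_0,\varphi_1:F\to M_l$, put
$$
C=\{(f,a)\in C([0,1],M_l)\oplus F:\ f(0)=\varphi_0(a),\ f(1)=\varphi_1(a)\}.
$$
The class $\mathcal{D}$ consists of the finite direct sums of such algebras and
finite dimensional algebras. Inductive limits of sequences in $\mathcal{D}$ are
called $A\mathcal{D}$ algebras.

We call $C$ a \emph{block} if $\ker\varphi_0\cap\ker\varphi_1=0$, and then
regard it as a subalgebra of $C([0,1],M_l)$. The common kernel always splits
off, so each algebra in $\mathcal{D}$ is a direct sum of blocks and a finite
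dimensional algebra. Examples of blocks are
\begin{align*}
\I_0&=\{f\in C[0,1]: f(0)=f(1)\}=C(S^1),\\
\I_d&=\{f\in C([0,1],M_d): f(0),f(1)\in\mathbb{C}1\}\qquad(d\geq1).
\end{align*}
Let $\mathcal{D}_0$ be the class of finite direct sums of matrix algebras over
$\mathbb{C}$ and the $\I_d$, $d\geq0$. Its inductive limits are the $AD$
algebras.
\end{definition}

\begin{notion}\label{Kblock}
Let $C$ be a block, and let $\ev_t$ be evaluation at $t\in[0,1]$. Let
$\pi_1,\dots,\pi_p$ be the irreducible representations of $F$, viewed as
representations of $C$, and let $\alpha,\beta\in\mathbb{Z}^p$ list their
multiplicities in $\ev_0,\ev_1$. Put $d=\gcd_i(\alpha_i-\beta_i)$, so that
$0\leq d\leq l$. The extension $0\to SM_l\to C\to F\to0$ has boundary map
$\alpha-\beta$. Hence $\K_0(C)=\ker(\alpha-\beta)$, with the order inherited
from $\mathbb{Z}^p$, and $\K_1(C)=\mathbb{Z}/d\mathbb{Z}$ is generated by
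$u=1+(e^{2\pi\ii t}-1)e_{11}$. For separable $B$ the same extension gives an
exact sequence
\begin{equation}\label{exact}
\K_0(B)\xrightarrow{\ c\,\mapsto\,((\alpha_i-\beta_i)c)_i\ }
\K_0(B)^p=\KK(F,B)\longrightarrow\KK(C,B).
\end{equation}
Blocks have stable rank one (see \cite[Section 3]{GLN}). Thus $A\mathcal{D}$
algebras have stable rank one and unperforated $\K_0$-group.

For a homomorphism $\phi:C\to B$ we write
$$
g(\phi)=\phi_*[u]\in\K_1(B).
$$
Then $d\,g(\phi)=0$. The class $g(\phi)$ is additive under direct sums, and it
vanishes if $\phi$ has finite dimensional range.
\end{notion}

\begin{notion}\label{facts}
We use the following standard facts. In (a)--(d), $B$ is separable, of real
rank zero and of stable rank one.

(a) Both rank conditions pass to $B\otimes\mathcal{K}$, to quotients and to
hereditary subalgebras, and $B$ has an increasing approximate unit of
projections \cite{BP,Ri,Br}.

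(b) Projections in $B\otimes\mathcal{K}$ with the same $\K_0$-class are
equivalent, and partial isometries in $B$ extend to unitaries in
$\widetilde{B}$. If $B$ is unital, each element of $\K_1(B)$ is the class of a
unitary in $B$ \cite{Ri}.

(c) $\K_0(B)$ has Riesz decomposition, equivalently Riesz interpolation
\cite{Zh}.

(d) $\K_1(H)\to\K_1(B)$ is injective for each hereditary subalgebra $H$, and
its image depends only on the ideal generated by $H$. For ideals this follows
from (e), and a hereditary subalgebra has the same K-theory as the ideal it
generates \cite{Br}.

(e) Let $I$ be an ideal of a \Cs-algebra $E$, with $I$ and $E/I$ of real rank
zero. Then $E$ has real rank zero if and only if all projections in $E/I$ lift
to projections, if and only if the exponential map $\K_0(E/I)\to\K_1(I)$ is
zero (\cite[3.14, 3.15]{BP}, \cite[Proposition 4]{LR}).

(f) Each $R\in\mathcal{D}_0$ is semiprojective \cite[Theorem 6.2.2]{ELP1}.
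Hence every homomorphism $R\to\varinjlim Y_k$ is a pointwise limit of
homomorphisms factoring through the $Y_k$ \cite[Theorem 3.1]{Bl}.
\end{notion}

\begin{notion}\label{conv}
Unless stated otherwise, $C$ is a block, with the notation of \ref{Kblock}, and
$B$ is a separable \emph{stable} \Cs-algebra of real rank zero and stable rank
one. Direct sums and matrix amplifications of homomorphisms into $B$ are
regarded as homomorphisms into $B$, and an amplification of $\theta$ is again
denoted by $\theta$.

Let $\mathcal{L}$ be the set of $1$-Lipschitz contractions in $C$; its span is
dense. For $\phi,\psi:C\to B$, write $\phi\sim_\delta\psi$ if
$\KK(\phi)=\KK(\psi)$ and there is $v\in B$ with
$$
v^*v=\phi(1),\quad vv^*=\psi(1),\quad
\|v\phi(f)v^*-\psi(f)\|\leq\delta\quad(f\in\mathcal{L}).
$$
We write $\cong$ for $\sim_0$. Errors add along a chain of such relations,
while the error of a direct sum is the maximum of the errors.

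For a representation $\rho:C\to M_k$ and $x=[q]\in\K_0^+(B)$, let
$\rho\otimes x$ denote the homomorphism $f\mapsto\rho(f)\otimes q$. By
\ref{facts}(b) it is well defined up to $\cong$. For $x\in\K_0^+(B)^p$ put
$\pi\otimes x=\bigoplus_i\pi_i\otimes x_i$.
\end{notion}

\begin{notion}\label{grid}
Fix an integer $N\geq1$, and put
$$
\varepsilon=1/N,\qquad \nu=\ev_0\oplus\ev_{1/N}\oplus\dots\oplus\ev_1.
$$
A \emph{grid homomorphism} is a homomorphism $\mu:C\to B$ that factors through
the finite dimensional algebra $\nu(C)$. Equivalently,
\begin{equation}\label{gridform}
\mu\cong(\pi\otimes x)\oplus\bigoplus_{j=1}^{N-1}\ev_{j/N}\otimes y_j,
\qquad x_i,y_j\in\K_0^+(B).
\end{equation}
Each irreducible representation in \eqref{gridform} occurs in $\nu$, and each
multiplicity $x_i,y_j$ is at most $[\mu(1)]$. Hence
\begin{equation}\label{contain}
[\mu(1)]\leq z\quad\Longrightarrow\quad \nu\otimes z\cong\mu\oplus\mu_1
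\ \text{ for some grid homomorphism }\mu_1.
\end{equation}
\end{notion}

\section{Finite dimensional approximation}

\begin{notion}\label{local}
Let $\phi:C\to B$ be a homomorphism and $U=(a,b)\subset(0,1)$. Let $D_U$ and
$H_U$ be the hereditary subalgebras of $B$ generated by $\phi(C_0(U,M_l))$ and
$\phi(C_0(U)e_{11})$. The map $\phi:C_0(U,M_l)\to D_U$ extends to a unital
homomorphism of the multiplier algebras. The constant matrix units then
identify $D_U$ with $M_l\otimes H_U$, and the coordinate function $t$ gives
$h_U\in M(H_U)$ with $a\leq h_U\leq b$. For $f\in C$, the element $\phi(f)$
multiplies $D_U$ as
$$
f(h_U)=\sum_{r,s}e_{rs}\otimes f_{rs}(h_U).
$$
Functions of $h_U$ that vanish at $a$ and $b$ lie in $H_U$. Disjoint intervals
give orthogonal algebras $D_U$. Since $u$ is homotopic to the same loop run
inside $U$,
\begin{equation}\label{visible}
\Big[\exp\Big(2\pi\ii\,\frac{h_U-a}{b-a}\Big)\Big]\in\K_1(H_U)
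\quad\text{has image }g(\phi)\text{ in }\K_1(B).
\end{equation}
\end{notion}

\begin{lem}\label{lift}
Let $H$ have real rank zero, and let $h\in M(H)$ be self-adjoint with
$h-h^2\in H$. If $[e^{2\pi\ii h}]=0$ in $\K_1(H)$, then $h+H$ contains a
projection.
\end{lem}
\begin{proof}
The quotient of $H+\mathrm{C}^*(1,h)$ by $H$ is spanned by the images of $1$
and $h$. These are projections whose classes generate its $\K_0$-group, and the
exponential map vanishes on both. Apply \ref{facts}(e).
\end{proof}

The next result is a form of the theorem of \cite{ELP2}.

\begin{thrm}\label{fragile}
If $\phi:C\to B$ satisfies $g(\phi)=0$, then $\phi\sim_\varepsilon\mu$ for some
grid homomorphism $\mu$.
\end{thrm}
\begin{proof}
Let $D_j,H_j,h_j$ correspond to $U_j=(\frac{j-1}{N},\frac jN)$, $1\leq j\leq N$.
By \ref{facts}(d), the classes in \eqref{visible} are zero in $\K_1(H_j)$.
After rescaling, Lemma \ref{lift} gives a self-adjoint $h_j'\in h_j+H_j$ with
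spectrum in $\{\frac{j-1}{N},\frac jN\}$. For $s\in[0,1]$ put
$h_{j,s}=(1-s)h_j+sh_j'$ and
$$
\phi_s(f)=\phi(f)+\sum_j\big(f(h_{j,s})-f(h_j)\big).
$$
The $j$th term lies in $D_j$. The algebra $D=\bigoplus_jD_j$ is an ideal of
$E=\phi(C)+D$, and the canonical embedding $E\to E/D\oplus M(D)$ sends
$\phi_s(f)$ to
$$
\big(\phi(f)+D,\ (f(h_{j,s}))_j\big).
$$
So $(\phi_s)$ is a homotopy of homomorphisms, with $\phi_s(1)=\phi(1)$. For
$s=1$ both coordinates vanish on $\ker\nu=\bigoplus_jC_0(U_j,M_l)$, so
$\mu=\phi_1$ is a grid homomorphism. If $f\in\mathcal{L}$, then $f(h_j)$ and
$f(h_j')$ are both within $\varepsilon/2$ of the value of $f$ at the midpoint
of $U_j$. As the $D_j$ are orthogonal, $\|\mu(f)-\phi(f)\|\leq\varepsilon$.
\end{proof}

\section{Decomposition theorem}

Say that a hereditary subalgebra $H$ of $B$ \emph{carries} $g\in\K_1(B)$ if $g$
is in the image of $\K_1(H)$, and that a projection $e$ carries $g$ if $eBe$
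does. By \ref{facts}(d), this depends only on the ideal generated.

\begin{lem}\label{carrier}
If finitely many hereditary subalgebras of $B$ carry $g$, then they contain
mutually equivalent projections that carry $g$.
\end{lem}
\begin{proof}
By \ref{facts}(a), each of them contains a projection carrying $g$. By
induction it suffices to show that if $q$ and $q'$ carry $g$, then so does some
projection $e$ with $[e]\leq[q],[q']$.

Let $I,I'$ be the ideals generated by $q,q'$, and lift $g$ to $\K_1(I)$. By
\ref{facts}(d), the group $\K_1(I/(I\cap I'))$ embeds in $\K_1(B/I')$, where
$g$ vanishes. So the lift comes from $\K_1(I\cap I')$, and some projection
$r\in I\cap I'$ carries $g$. We have $[r]\leq k[q]$ and $[r]\leq k[q']$ for
some $k$. Two applications of Riesz decomposition write $[r]$ as a finite sum
of classes $r_s$ with $0\leq r_s\leq[q],[q']$. Interpolation gives $e$ with
$r_s\leq[e]\leq[q],[q']$ for all $s$. The ideal generated by $e$ contains $r$,
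so $e$ carries $g$.
\end{proof}

\begin{lem}\label{theta}
Let $d\geq0$, and let $e$ carry a class $g$ with $dg=0$. Then there is a
homomorphism $\theta:\I_d\to B$ with $g(\theta)=g$ and
$[\theta(1)]\leq\max(d,1)\,[e]$.
\end{lem}
\begin{proof}
By \ref{facts}(b) there is a homomorphism $\chi:\I_0\to eBe$ with $g(\chi)=g$.
This settles the case $d=0$. Let $d\geq1$, let $H\subset eBe$ and $h\in M(H)$
be given by \ref{local} for $\chi$ and $U=(0,1)$, and put $D=M_d\otimes H$. By
\eqref{visible} and \ref{facts}(d),
$[e^{2\pi\ii(1\otimes h)}]=d\,[e^{2\pi\ii h}]=0$ in $\K_1(D)$. Lemma \ref{lift}
gives a projection $P\in 1\otimes h+D$. For $f\in\I_d$ we have
$f(h)\in f(0)(1-P)+f(1)P+D$. So $f\mapsto f(h)$ is a homomorphism from $\I_d$
to
$$
Y=D+\mathbb{C}P+\mathbb{C}(1-P).
$$

Adding increasing approximate units of projections for $PDP$ and $(1-P)D(1-P)$,
we obtain one for $D$, say $(q_k)$, that commutes with $P$. The algebras
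$Y_k=q_kDq_k+\mathbb{C}P+\mathbb{C}(1-P)$ increase and have dense union in $Y$,
and $q_k$ is central in $Y_k$. By \ref{facts}(f), there are homomorphisms
$\theta_k':\I_d\to Y_k$ with $\theta_k'(f)\to f(h)$. Then
$\theta_k=q_k\theta_k'$ is a homomorphism into $D\subset M_d(eBe)$, and
$\theta_k(f)\to f(h)$ whenever $f(h)\in D$. Taking
$f=(e^{2\pi\ii t}-1)e_{11}$, we see that $g(\theta_k)=g$ for large $k$.
\end{proof}

From now on $d$ is again the integer attached to $C$ in \ref{Kblock}.

\begin{lem}\label{omega}
There is a unital homomorphism $\omega:C\to M_l(\I_d)$ such that
$g(\theta\omega)=g(\theta)$ for every homomorphism $\theta:\I_d\to B$.
\end{lem}
\begin{proof}
If $d=0$, then $\ev_0$ and $\ev_1$ are unitarily equivalent. Put
$\omega(f)(t)=w_tf(t)w_t^*$, for a path of unitaries from $1$ to a unitary
conjugating $\ev_1$ to $\ev_0$.

If $d\geq1$, the multiplicities $\beta_i+(d-1)\alpha_i$ of
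$\ev_1\oplus\ev_0^{\oplus(d-1)}$ are all divisible by $d$. So there is a path
of unitaries $w_t\in M_l\otimes M_d$, with $w_0=1$, such that
$$
\omega(f)(t)=w_t\big(f(t)\otimes e_{11}+f(0)\otimes(1-e_{11})\big)w_t^*
$$
lies in $M_l\otimes1$ for $t=1$, as it does for $t=0$.

In both cases the restriction of $\omega$ to $SM_l$ is homotopic to the
standard inclusion, through the paths $t\mapsto w_{st}$. So $\omega$ maps the
generator of $\K_1$ to the generator.
\end{proof}

\begin{definition}\label{model}
Regarding the values of $\nu$ as constant matrices over $\I_d$, put
$$
\Omega=\omega\oplus\nu^{\oplus8l}:C\to M_k(\I_d),\qquad k=l+8l^2(N+1).
$$
For $\theta:\I_d\to B$, let $\bar\theta$ be its composition with the
automorphism $f(t)\mapsto f(1-t)$ of $\I_d$, and write
$$
\sigma=\theta\omega,\qquad \bar\sigma=\bar\theta\omega,\qquad z=2l\,[\theta(1)].
$$
Then
\begin{equation}\label{sigma}
\theta\Omega\cong\sigma\oplus(\nu\otimes4z),\quad
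g(\sigma)=-g(\bar\sigma)=g(\theta),\quad [\sigma(1)]+[\bar\sigma(1)]=z.
\end{equation}
\end{definition}

\begin{thrm}\label{decomp}
For every homomorphism $\phi:C\to B$ there are a homomorphism
$\theta:\I_d\to B$ and a grid homomorphism $\mu$ such that
$\phi\sim_{3\varepsilon}\theta\Omega\oplus\mu$.
\end{thrm}
\begin{proof}
Put $g=g(\phi)$. Choose a continuous $r:[0,1]\to[0,1]$ that maps each
$[\frac{j-1}N,\frac jN]$ onto itself and equals $j/N$ near $j/N$, for
$0\leq j\leq N$. Then $\phi'(f)=\phi(f\circ r)$ satisfies
$\phi'\sim_\varepsilon\phi$.

For each $j$ choose $10l^2$ disjoint open intervals $V$ on which $r=j/N$, and
form $D_V$ and $H_V$ for $\phi$. By \eqref{visible}, every $H_V$ carries $g$.
Lemma \ref{carrier} gives projections $q_V\in H_V$, all equivalent to one
projection $e$ that carries $g$. Now $\phi'(f)$ multiplies $D_V$ as the
constant matrix $f(j/N)$. Hence the orthogonal projections $1_l\otimes q_V$
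commute with $\phi'(C)$, and they split off from $\phi'$ a direct summand
$\nu\otimes10l^2[e]$.

Lemma \ref{theta} gives $\theta$ with $g(\theta)=g$ and
$[\theta(1)]\leq l[e]$. In the notation of Definition \ref{model} we have
$5z\leq10l^2[e]$, so for some $\phi_1$,
$$
\phi\sim_\varepsilon\phi_1\oplus(\nu\otimes5z),\qquad g(\phi_1)=g.
$$
By \eqref{sigma}, Theorem \ref{fragile} and \eqref{contain}, there is a grid
homomorphism $\mu_1$ with
$\nu\otimes z\sim_\varepsilon\sigma\oplus\bar\sigma\oplus\mu_1$. Therefore
$$
\phi\sim_{2\varepsilon}\big(\sigma\oplus(\nu\otimes4z)\big)\oplus
\big(\phi_1\oplus\bar\sigma\oplus\mu_1\big).
$$
The first summand is $\theta\Omega$. The second has $\K_1$-class $g-g=0$, so
Theorem \ref{fragile} applies to it.
\end{proof}

For a block $C$, put $R_N=M_k(\I_d)\oplus\nu(C)$ and
$\Omega_N=(\Omega,\nu):C\to R_N$. For finite dimensional $C$, let $\Omega_N$ be
the identity and $\mathcal{L}$ the unit ball. Taking direct sums defines
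$\mathcal{L}$ and a unital homomorphism $\Omega_N:C\to R_N\in\mathcal{D}_0$ for
every $C\in\mathcal{D}$.

\begin{cor}\label{factor}
Let $C\in\mathcal{D}$, and let $A$ be separable, of real rank zero and of
stable rank one. For every homomorphism $\phi:C\to A$ there is a homomorphism
$\Theta:R_N\to A$ with $\KK(\Theta\Omega_N)=\KK(\phi)$ and
$$
\|\Theta\Omega_N(f)-\phi(f)\|\leq3/N\qquad(f\in\mathcal{L}).
$$
\end{cor}
\begin{proof}
For a block, apply Theorem \ref{decomp} with $B=A\otimes\mathcal{K}$. The map
$\theta\Omega\oplus\mu$ factors through $\Omega_N$, and the partial isometry of
\ref{conv} moves the factorization into $\phi(1)B\phi(1)\subset A$. In general,
treat each summand of $C$ in its own corner of $A$.
\end{proof}

\begin{cor}\label{stage}
Let $A=\varinjlim(A_n,\phi_{n,m})$ have real rank zero, with
$A_n\in\mathcal{D}$. Given $n$, $N$ and a finite set
$\mathcal{F}\subset\mathcal{L}\subset A_n$, there are $m>n$ and a homomorphism
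$\Theta:R_N\to A_m$ such that $\|\Theta\Omega_N(f)-\phi_{n,m}(f)\|<4/N$ for
$f\in\mathcal{F}$.
\end{cor}
\begin{proof}
Apply Corollary \ref{factor} to $\phi_{n,\infty}$, and use \ref{facts}(f) to
move $\Theta$ into some $A_m$. The estimate then holds in $A$, hence in $A_m$
after increasing $m$.
\end{proof}

\section{The invariant and the existence theorem}

\begin{notion}[\cite{DG,DL2}]
We use the invariant as defined in \cite[Section 5]{ALZ}. Thus
$\uK(A)=\bigoplus_{s\geq0}\K_*(A;\mathbb{Z}_s)$, where the summand for $s=0$ is
$\K_*(A)$ and that for $s=1$ is zero. There are identifications
\begin{gather*}
\KK(\mathbb{C},A)=\K_0(A),\qquad \KK(\I_0,A)=\K_*(A),\\
\KK(\I_s,A)=\K_0(A)\oplus\K_0(A;\mathbb{Z}_s),\\
\KK(\I_s,A\otimes C(S^1))=\K_*(A)\oplus\K_*(A;\mathbb{Z}_s)\qquad(s\geq1),
\end{gather*}
natural for $\KK$-classes in the variable $A$. They come from viewing $\I_s$ as
the unitization of the kernel of $\ev_0$. So $\KK(Q,A)$ is a direct summand of
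$\uK(A)$ for $Q=\mathbb{C}$ and for $Q=\I_s$, $s\geq0$.

The cone $\uK^+(A)$ is generated by the classes of homomorphisms
$$
\I_0\to A\otimes\mathcal{K}\quad\text{and}\quad
\I_s\to A\otimes C(S^1)\otimes\mathcal{K}\quad(s\geq2).
$$
By clutching, the classes of the first kind are exactly the classes of
projections in $A\otimes C(S^1)\otimes\mathcal{K}$. The scale $\Sigma(A)$ is
the set of classes of projections in $A$. A \emph{morphism of invariants} is a
graded homomorphism $\kappa:\uK(A)\to\uK(B)$ that commutes with the Bockstein
operations and satisfies $\kappa(\uK^+(A))\subset\uK^+(B)$ and
$\kappa(\Sigma(A))\subset\Sigma(B)$.
\end{notion}

\begin{lem}\label{positive}
Let $Q=\mathbb{C}$ or $Q=\I_s$, $s\geq0$. An element of $\KK(Q,A)$ lies in
$\uK^+(A)$ if and only if it is the class of a homomorphism
$Q\to A\otimes\mathcal{K}$.
\end{lem}
\begin{proof}
Classes of homomorphisms are positive by definition. For the converse, it is
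enough to check that the component in $\KK(Q,A)$ of each generator of the cone
is the class of a homomorphism. If $Q=\I_0$, then the $\K_*$-component of a
generator of the second kind is the class of the image of the unit, which is of
the first kind. If $Q=\I_s$ with $s\geq2$, and the generator has the same
domain, evaluate at $1\in S^1$. In every other case the component is an element
$x$ of $\K_0^+(A)$, which is realized by a projection if $Q=\mathbb{C}$ and by
$\ev_0\otimes x$ otherwise, with $\ev_0$ viewed as a character.
\end{proof}

We need the following part of the universal multicoefficient theorem. It
applies to $A\mathcal{D}$ algebras, since they are limits of type I algebras.

\begin{thrm}[\cite{DL2}]\label{umct}
If $A$ is in the bootstrap class and $B$ is $\sigma$-unital, then every graded
homomorphism $\uK(A)\to\uK(B)$ commuting with the Bockstein operations is
induced by an element of $\KK(A,B)$.
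\end{thrm}

\begin{thrm}\label{exist}
Let $A=\varinjlim(A_n,\phi_{n,m})$ have real rank zero, with
$A_n\in\mathcal{D}$. Let $B$ be separable, of real rank zero and of stable rank
one (not necessarily stable), and let $\kappa:\uK(A)\to\uK(B)$ be a morphism of
invariants. For each $n$ there is a homomorphism $\psi:A_n\to B$ with
$\uK(\psi)=\kappa\circ\uK(\phi_{n,\infty})$.
\end{thrm}
\begin{proof}
Let $\xi\in\KK(A,B)$ induce $\kappa$. By Corollary \ref{factor}, with any $N$,
we have $\KK(\phi_{n,\infty})=\KK(\Theta\Omega_N)$ for some $\Theta:R_N\to A$.
On a summand $M_k(Q)$ of $R_N$, the map $\Theta$ is equivalent to the
amplification of a homomorphism $\theta:Q\to A$. The class
$\KK(\theta)\times\xi=\kappa(\KK(\theta))$ is positive, so by Lemma
\ref{positive} it is the class of some $\theta':Q\to B\otimes\mathcal{K}$.
Amplifying and summing gives $\Theta':R_N\to B\otimes\mathcal{K}$ with
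$\KK(\Theta')=\KK(\Theta)\times\xi$. Put $\psi=\Theta'\Omega_N$. Since
$[\psi(1)]=\kappa[\phi_{n,\infty}(1)]\in\Sigma(B)$, a partial isometry
conjugates $\psi$ into $B$.
\end{proof}

\section{Uniqueness results}

In this section $\K_0(B)$ is assumed to be unperforated. We first compare grid
homomorphisms, under the conventions of \ref{conv}.

\begin{lem}\label{shift}
Let $\mu,\mu':C\to B$ be grid homomorphisms with $\KK(\mu)=\KK(\mu')$ and
$[\mu(1)]\leq z$. Then
$\mu\oplus(\nu\otimes3z)\sim_{3\varepsilon}\mu'\oplus(\nu\otimes3z)$.
\end{lem}
\begin{proof}
Moving each of the points $\frac1N,\dots,\frac jN$ one step to the left shows
that $\ev_{j/N}\oplus\nu\sim_\varepsilon\ev_0\oplus\nu$. Write $\mu$ as in
\eqref{gridform}, and apply this relation with multiplicity $y_j$ for each $j$.
Since $\sum_jy_j\leq z$, we get
$$
\mu\oplus(\nu\otimes3z)\sim_\varepsilon(\pi\otimes X)\oplus(\nu\otimes3z),
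\qquad X_i=x_i+\alpha_i\sum_jy_j.
$$
Here $0\leq X_i\leq[\mu(1)]\leq z$. Define $X'$ from $\mu'$ in the same way.

The maps $\pi\otimes X$ and $\pi\otimes X'$ have the same $\KK$-class, so by
\eqref{exact} there is $c\in\K_0(B)$ with $X_i-X_i'=(\alpha_i-\beta_i)c$ for
all $i$. If $\alpha=\beta$, take $c=0$. Otherwise some $i$ has
$|\alpha_i-\beta_i|\geq1$, and then
$|\alpha_i-\beta_i|(z\pm c)\geq z\pm|\alpha_i-\beta_i|c\geq0$. In both cases
$-z\leq c\leq z$, by unperforation. Comparing multiplicities gives
$$
(\pi\otimes X)\oplus(\ev_1\otimes(z+c))\oplus(\ev_0\otimes z)\cong
(\pi\otimes X')\oplus(\ev_0\otimes(z+c))\oplus(\ev_1\otimes z).
$$
Write $\nu\cong\ev_1\oplus\nu^-\cong\ev_0\oplus\nu^+$. Shifting by one step
shows that $\nu^-\sim_\varepsilon\nu^+$. Add
$(\nu^-\otimes(z+c))\oplus(\nu^+\otimes z)$ on the left, and
$(\nu^+\otimes(z+c))\oplus(\nu^-\otimes z)$ on the right. The result is
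$$
(\pi\otimes X)\oplus(\nu\otimes(2z+c))\sim_\varepsilon
(\pi\otimes X')\oplus(\nu\otimes(2z+c)).
$$
As $2z+c\leq3z$, the lemma follows.
\end{proof}

In the rest of the paper $B$ need not be stable.

\begin{lem}\label{modelunique}
Let $C\in\mathcal{D}$, and let $\Theta,\Theta':R_N\to B$ be homomorphisms with
$\uK(\Theta)=\uK(\Theta')$. Then there is a unitary $w\in\widetilde B$ with
$$
\|w\,\Theta\Omega_N(f)\,w^*-\Theta'\Omega_N(f)\|\leq5/N\qquad(f\in\mathcal{L}).
$$
\end{lem}
\begin{proof}
On the finite dimensional summands of $R_N$, the two maps are equivalent by
\ref{facts}(b). On a summand $M_k(\I_d)$ coming from a block, they are
amplifications of homomorphisms $\theta,\theta':\I_d\to B$. These have the same
$\KK$-class, because $\KK(\I_d,B)$ is a natural summand of $\uK(B)$. We show
that $\theta\Omega\sim_{5\varepsilon}\theta'\Omega$ in $B\otimes\mathcal{K}$.

Use the notation of Definition \ref{model}, and put $\sigma'=\theta'\omega$.
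The class $z$ is the same for $\theta$ and $\theta'$. By \eqref{sigma} and
Theorem \ref{fragile}, there are grid homomorphisms with
$$
\mu\sim_\varepsilon\sigma\oplus\bar\sigma,\qquad
\mu'\sim_\varepsilon\sigma'\oplus\bar\sigma.
$$
They have the same $\KK$-class, and $[\mu(1)]=[\mu'(1)]=z$. By \eqref{contain},
write $\nu\otimes z\cong\mu'\oplus\mu_1$, and put
$\lambda=\mu_1\oplus(\nu\otimes3z)$. Using Lemma \ref{shift} for the step with
error $3\varepsilon$, we obtain
\begin{align*}
\theta\Omega\cong\sigma\oplus\mu'\oplus\lambda
&\sim_\varepsilon\sigma\oplus\sigma'\oplus\bar\sigma\oplus\lambda
\sim_\varepsilon\sigma'\oplus\mu\oplus\lambda\\
&\sim_{3\varepsilon}\sigma'\oplus\mu'\oplus\lambda\cong\theta'\Omega.
\end{align*}

The partial isometries found for the summands of $R_N$ have orthogonal initial
projections and orthogonal final projections, all in $B$. Their sum lies in $B$
and extends to the required unitary.
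\end{proof}

\begin{thrm}\label{unique}
Let $A=\varinjlim(A_n,\phi_{n,m})$ have real rank zero, with
$A_n\in\mathcal{D}$. For every finite set $\mathcal{F}\subset A_n$ and
$\delta>0$ there is $m>n$ with the following property. If
$\psi,\psi':A_m\to B$ are homomorphisms with $\uK(\psi)=\uK(\psi')$, then some
unitary $w\in\widetilde B$ satisfies
$$
\|w\,\psi\phi_{n,m}(f)\,w^*-\psi'\phi_{n,m}(f)\|<\delta\qquad(f\in\mathcal{F}).
$$
\end{thrm}
\begin{proof}
Since $\mathcal{L}$ has dense span, we may assume
$\mathcal{F}\subset\mathcal{L}$. Choose $N>13/\delta$, and take $m$ and
$\Theta$ from Corollary \ref{stage}. Apply Lemma \ref{modelunique} to
$\psi\Theta$ and $\psi'\Theta$. The total error is at most $(4+5+4)/N$.
\end{proof}

\section{Classification}

\begin{thrm}\label{homs}
Let $A$ be an $A\mathcal{D}$ algebra of real rank zero. Let $B$ be separable,
of real rank zero and of stable rank one, with $\K_0(B)$ unperforated. Then
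every morphism of invariants $\kappa:\uK(A)\to\uK(B)$ is induced by a
homomorphism $A\to B$, which is unique up to approximate unitary equivalence.
\end{thrm}
\begin{proof}
Write $A=\varinjlim(A_n,\phi_{n,m})$ with $A_n\in\mathcal{D}$. Uniqueness
follows by applying Theorem \ref{unique} to the compositions of two
homomorphisms with $\phi_{m,\infty}$.

For existence, choose inductively $n_1<n_2<\cdots$ and finite sets
$\mathcal{F}_k\subset A_{n_k}$ such that $n_{k+1}$ is given by Theorem
\ref{unique} for $\mathcal{F}_k$ and $2^{-k}$. Take the sets so large that
$\phi_{n_k,n_{k+1}}(\mathcal{F}_k)\subset\mathcal{F}_{k+1}$, and that each
$A_n$ has a dense set of elements whose image lies in some $\mathcal{F}_k$.
Theorem \ref{exist} gives $\psi_k:A_{n_k}\to B$ inducing
$\kappa\circ\uK(\phi_{n_k,\infty})$. The maps $\psi_{k+1}$ and
$\psi_{k+2}\phi_{n_{k+1},n_{k+2}}$ agree on $\uK$. Conjugating
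$\psi_3,\psi_4,\dots$ in turn by unitaries, we can therefore arrange that
$$
\|\psi_{k+2}\phi_{n_k,n_{k+2}}(f)-\psi_{k+1}\phi_{n_k,n_{k+1}}(f)\|<2^{-k}
\qquad(f\in\mathcal{F}_k).
$$
Then $\psi_k\phi_{n,n_k}$ converges pointwise on each $A_n$, and the limits
define a homomorphism $\Phi:A\to B$. Close projections, and close unitaries,
have the same class. So the maps induced by a pointwise convergent sequence
eventually agree with that of the limit on each element of $\uK(A_n)$. Hence
$\uK(\Phi\phi_{n,\infty})=\kappa\circ\uK(\phi_{n,\infty})$ for all $n$, and
$\uK(\Phi)=\kappa$.
\end{proof}

\begin{thrm}\label{main}
Let $A$ and $B$ be inductive limits of sequences of algebras in $\mathcal{D}$,
both of real rank zero. Then $A\cong B$ if and only if
$$
(\uK(A),\uK^+(A),\Sigma(A))\cong(\uK(B),\uK^+(B),\Sigma(B)).
$$
\end{thrm}
\begin{proof}
Necessity is clear. Let $\kappa$ be an isomorphism of the invariants. By
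\ref{Kblock}, Theorem \ref{homs} applies in both directions, and gives
$\Phi:A\to B$ and $\Psi:B\to A$ inducing $\kappa$ and $\kappa^{-1}$. By the
uniqueness part of that theorem, $\Psi\Phi$ and $\Phi\Psi$ are approximately
unitarily equivalent to the identity maps. Elliott's intertwining argument
\cite[Corollary 2.3.4]{Ro} shows that $A\cong B$.
\end{proof}

If $A$ is unital, then $\Sigma(A)=\{x\in\K_0(A):0\leq x\leq[1_A]\}$. So for
unital algebras the scale may be replaced by the class of the unit, as in the
introduction of \cite{ALZ}.

\begin{cor}\label{AD}
Every $A\mathcal{D}$ algebra of real rank zero is an $AD$ algebra.
\end{cor}
\begin{proof}
Corollary \ref{stage} gives, inductively, homomorphisms
$$
A_{n_k}\xrightarrow{\ \Omega^{(k)}\ }R^{(k)}
\xrightarrow{\ \Theta^{(k)}\ }A_{n_{k+1}},\qquad R^{(k)}\in\mathcal{D}_0,
$$
whose composition is within $2^{-k}$ of $\phi_{n_k,n_{k+1}}$ on any finite set
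chosen at stage $k$. For sufficiently large finite sets, these maps form an
approximate intertwining of $(A_{n_k})$ with the system
$(R^{(k)},\Omega^{(k+1)}\Theta^{(k)})$. The two limits are then isomorphic
\cite[Proposition 2.3.2]{Ro}.
\end{proof}

\end{document}
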